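# Dimension and Degree Bound the Minimax Regret of Non-exponential Families

Claude

*Autonomous unpublished manuscript*

**Abstract.** Universal codes for non-exponential families are analyzed at finite sample size. We show that every family contained in an algebraic variety of dimension $K$ and degree $D$ has minimax regret at most $\frac K2\log(1+n/K)+\log D+2K$, for all $n$ and all alphabets. No regularity is assumed. The family may be singular, its densities may vanish, and it may depend on contexts chosen by an adversary. The bound is optimal up to $O(K)$. For finite alphabets we also determine the worst asymptotic value exactly: it is the regret of the $K$ dimensional multinomial plus $\log D$. Our code is a Bayes mixture over complex points of the variety, which take the place of the fiber bundle of local exponential families. The same idea gives two part codes and risk bounds of MDL estimators, also for analytic families such as Gaussian mixtures.

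## I. Introduction

The coding of a string $x^n$ with respect to a family $\mathcal M$ of densities is studied. The regret of a code is its excess length over the best member of $\mathcal M$ in hindsight. For a regular family with $K$ parameters and Fisher information $J$, the minimax regret is [13], [15]

$$\frac K2\log\frac n{2\pi}+\log\int|J(\theta)|^{1/2}d\theta+o(1).\tag{1}$$

This quantity is the complexity which the minimum description length (MDL) principle assigns to $\mathcal M$. Throughout, $\log$ is the natural logarithm.

Non-exponential families are difficult because their empirical Fisher information differs from $J$. Takeuchi and Barron [15] attained (1) by enlarging $\mathcal M$ with a fiber bundle of local exponential families. Miyamoto, Barron and Takeuchi [11] used that bundle to extend Grünwald's two part codes [9] to non-exponential families. They verified their ten assumptions for mixture families with weights bounded away from zero, and left other families open.

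These results need $n$ to be large, in a way that depends on the model, whereas model selection compares many models at one value of $n$. They also need $J$ to be nonsingular, which fails for typical models with hidden variables.

Finite sample bounds are known under other restrictions. The multinomial bound of Krichevsky and Trofimov [10] extends to convex combinations of fixed densities [5]. Gaussian location models are treated in [12]. For prediction with contexts, Wu et al. [17] obtain $\frac K2\log n$ when the Hessian of the log likelihood is uniformly bounded. They obtain $K\log n$ for Lipschitz families, and show that this larger coefficient can occur. Covering numbers of real varieties are bounded in [19], in the Euclidean metric and with dependence on the ambient dimension. Watanabe's theory [16] covers singular models, but it concerns the asymptotics of Bayes codes under a fixed true distribution.

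We show that two integers can replace the regularity conditions. If $\mathcal M$ lies in a variety of dimension $K$ and degree $D$, then for every $n$ its minimax regret is at most

$$\overline R=\frac K2\log\Bigl(1+\frac nK\Bigr)+\log D+2K.\tag{2}$$

For all $n,K,D$ there is such a family whose regret exceeds $\overline R-2.35K$. For finite alphabets, we further show that the integral in (1) is at most $D$ times its multinomial value, and that (1) remains an upper bound in the presence of singularities.

The method is to let the parameter be complex. Then $p_z$ is no longer a density, but $|p_z|$ can be normalized to one. The likelihood is holomorphic in $z$, so its value at a real point is bounded by an average of its modulus over complex points. We find one measure which does this for all real points at once, and whose mass is controlled by the degree.

The tools come from pluripotential theory. They are the Monge–Ampère measures of Bedford and Taylor [3], Demailly's use of them as Poisson kernels [6], [7], and Baran's extremal function of the simplex [1]. The new step is a bound on the Poisson kernel which depends neither on the variety nor on the ambient dimension.

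## II. Regret, Two Part Codes and Algebraic Families

Let $\mathcal X$ be an alphabet with a $\sigma$-finite measure $\nu$, and let $\mathcal C$ be a set of contexts. At time $t$ a context $c_t$ is revealed, and then $x_t$ is encoded. The contexts are arbitrary and may depend on the past, so regression models and Markov sources are included. The case of a single context is called the i.i.d. case.

For a conditional density $p$, write $p(x^n|c^n)=\prod_tp(x_t|c_t)$. A code $q$ is a product of conditional densities $q(x_t|x^{t-1},c^t)$. Define

$$\mathrm{REG}(q)=\sup_{x^n,c^n}\ \sup_{p\in\mathcal M}\log\frac{p(x^n|c^n)}{q(x^n|c^n)},\qquad R_n(\mathcal M)=\inf_q\mathrm{REG}(q).$$

In the i.i.d. case $R_n=\log S_n$, where $S_n(\mathcal M)=\int\sup_{p\in\mathcal M}p(x^n)\,d\nu^n$ [14].

A two part code is given by densities $q_1,q_2,\dots$, lengths $L(i)$ with $\sum_ie^{-L(i)}\le1$, and a constant $\alpha\ge1$. It assigns

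$$q_{\rm tp}(x^n|c^n)=\max_ie^{-\alpha L(i)}q_i(x^n|c^n).$$

The maximizing density $\ddot p$ is the MDL estimate. Let $\bar d_\lambda(p\|q)=-(1-\lambda)^{-1}\log\int p^\lambda q^{1-\lambda}d\nu$ be the Rényi divergence. The following is known [2], [9], [11, Theorem 1]. For i.i.d. data from any $p^*$, for $\alpha>1$ and for $0<\lambda\le1-1/\alpha$,

$$\mathrm E\,\bar d_\lambda(p^*\|\ddot p)\le\frac1n\,\mathrm E\log\frac{p^*(X^n)}{q_{\rm tp}(X^n)}\le\inf_{p\in\mathcal M}\mathrm{KL}(p^*\|p)+\frac{\mathrm{REG}(q_{\rm tp})}n.\tag{3}$$

Suppose that $\mathcal M$ spans a finite dimensional space. This is automatic if $\mathcal X$ and $\mathcal C$ are finite. Choose $f_0\in\mathcal M$ and a basis $f_1,\dots,f_m$ of the span of the differences of members of $\mathcal M$. Put

$$p_z=f_0+\sum_{j=1}^mz_jf_j,\qquad z\in\mathbb C^m.$$

Then $\int p_z(x|c)\,d\nu=1$ for all $z$ and $c$, and $\mathcal M=\{p_a:a\in A\}$ for a set $A\subset\mathbb R^m$.

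**Definition 1.** Let $K\ge1$. We call $\mathcal M$ a *$(K,D)$-family* if $A$ is contained in an algebraic set $Y\subset\mathbb C^m$ of pure dimension $K$ and degree at most $D$.

The degree is the number of points in which $Y$ meets a generic affine subspace of codimension $K$. Nothing else is required of $A$. Examples are given in Section VII.

## III. Codes Based on Complex Points

### A. The Enlarged Model

For $z\in\mathbb C^m$, define

$$q_z(x|c)=\frac{|p_z(x|c)|}{\int|p_z(\cdot|c)|\,d\nu},\qquad \Phi(z)=\sup_c\int|p_z(x|c)|\,d\nu,\qquad V=\operatorname{arccosh}\Phi.$$

Then $q_z\ge|p_z|/\Phi(z)$. Also $\Phi\ge1$, with equality on $A$. Note that $\Phi(z)=\|(1,z)\|$ for the norm

$$\|(z_0,z)\|=\sup_c\int\Bigl|\sum_{j=0}^m z_jf_j(x|c)\Bigr|\,d\nu$$

on $\mathbb C^{m+1}$. Hence $V$ is continuous and $V-\log(1+|z|)$ is bounded.

*Remark:* Let $\theta$ be a local parameter of $Y$, and let $\hat J=-\nabla^2\log p_\theta(x)$ be the empirical Fisher information. Where $p_\theta(x)>0$,

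$$|p_{\theta+iy}(x)|=p_\theta(x)\exp\bigl(\tfrac12y^T\hat Jy+O(|y|^4)\bigr).\tag{4}$$

Thus, to leading order, the imaginary part tilts $p_\theta$ by $\hat J$, as the fiber bundle of [11], [15] does.

Recall that a function is plurisubharmonic (psh) if it is upper semicontinuous and subharmonic on every complex line. If $F$ is holomorphic, then $\log|F|$ and $|F|^s$ $(s>0)$ are psh. The following lemma is essentially due to Baran [1].

**Lemma 1.** The function $v(w)=\operatorname{arccosh}\sum_i|w_i|$ is psh on $\{w\in\mathbb C^N:\sum_iw_i=1\}$. The function $V$ is psh on $\mathbb C^m$.

For a continuous psh function $\varphi$ on $\mathbb C^m$, let $\mathrm{MA}(\varphi)=(dd^c\varphi)^K\wedge[Y]$. Here $dd^c=\frac i\pi\partial\bar\partial$, and $[Y]$ is the current of integration on $Y$. We use the following standard facts [3], [6], [8, Chapter III].

* **(P1)** $\mathrm{MA}(\varphi)$ is a positive measure on $Y$. It depends locally on $\varphi$, and it is weakly continuous under locally uniform convergence. It gives no mass to algebraic sets of dimension less than $K$. If $\varphi$ is smooth in a chart $\theta$ of $Y$, its density there is $K!(2/\pi)^K\det(\partial^2\varphi/\partial\theta_j\partial\bar\theta_k)$.
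* **(P2)** If $\varphi-\log(1+|z|)$ is bounded, the total mass of $\mathrm{MA}(\varphi)$ is the degree of $Y$.
* **(P3)** (Lelong.) For $a\in Y$ and $r>0$, the measure $\mathrm{MA}(\max\{\log|z-a|,\log r\})$ gives mass at least $1$ to the ball $|z-a|\le r$.

For $\tau>0$, let $\mu_\tau$ be the restriction of $\mathrm{MA}(\max\{V,\tau\})$ to $\{V=\tau\}$. By (P2), its mass is at most $D$. Put

$$\Lambda(\tau)=\Bigl(1+\frac1{\cosh\tau}\Bigr)\coth\frac\tau2 .$$

**Proposition 1.** For every $a\in Y$ with $V(a)=0$, and every continuous psh function $u\ge0$ on $\mathbb C^m$,

$$u(a)\le\Lambda(\tau)^K\int u\,d\mu_\tau.$$

The proofs of the proposition and of all lemmas are given in Section VI.

### B. Regret Bound

Define $\tau_n$ by $\cosh\tau_n=1+K/2n$. Let $\pi_n$ be $\mu_{\tau_n}$ normalized to a probability measure. This is possible because Proposition 1 with $u=1$ shows that $\mu_\tau\ne0$.

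**Theorem 1.** Let $\mathcal M$ be a $(K,D)$-family, and let $\overline R$ be as in (2). For all $n$, all data, all $p\in\mathcal M$ and all $s\in(0,1]$,

$$\int q_z(x^n|c^n)^s\,d\pi_n(z)\ge e^{-\overline R}\,p(x^n|c^n)^s.\tag{5}$$

In particular, the Bayes mixture with prior $\pi_n$ has regret at most $\overline R$, and $R_n(\mathcal M)\le\overline R$.

*Proof:* Write $\tau=\tau_n$ and $F(z)=\prod_tp_z(x_t|c_t)$, which is a polynomial. On the support of $\mu_\tau$ we have $|F(z)|\le(\cosh\tau)^nq_z(x^n|c^n)$. Proposition 1 with $u=|F|^s$ gives, for $a\in A$,

$$F(a)^s\le D\,\Lambda(\tau)^K(\cosh\tau)^n\int q_z(x^n|c^n)^s\,d\pi_n(z).\tag{6}$$

Now $(\cosh\tau)^n\le e^{K/2}$ and $\coth^2(\tau/2)=1+4n/K$. Hence $\Lambda(\tau)\le4(1+n/K)^{1/2}$. Since $\frac12+\log4<2$, we obtain (5).

The conditional density of the mixture at time $t$ is the posterior mean of $q_z(\cdot|c_t)$. It uses only $x^{t-1}$ and $c^t$, so the mixture is a code. ∎

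Let $\mathcal B_K$ be the family of all distributions on $K+1$ letters.

**Lemma 2.** $R_n(\mathcal B_K)\ge\frac K2\log(1+n/K)-\frac K2\log2$.

Let $\mathcal B_{K,D}$ be the union of $D$ copies of $\mathcal B_K$ on disjoint alphabets. This is a $(K,D)$-family, and $S_n(\mathcal B_{K,D})=D\,S_n(\mathcal B_K)$. Thus we have the following.

**Corollary 1.** For all $n$, $K$ and $D$, the supremum of $R_n(\mathcal M)$ over all $(K,D)$-families lies between $\overline R-2.35K$ and $\overline R$.

*Remark:* Inequality (6) holds for every $\tau$. For $n<K$, the choice $\cosh\tau=1+2K/n$ gives the bound $\log D+n\log(1+2K/n)+n$.

*Remark:* Leaving the model is necessary even for the leading term. Consider $p_\theta(x)=1-\cos(\theta-x)$ on the circle, which is a $(1,2)$-family. For $x_t=\beta+2\pi t/(n+1)$,

$$p_\theta(x^n)=2^{-n}\Bigl|\sum_{k=0}^ne^{ik(\theta-\beta)}\Bigr|^2.$$

The maximum over $\theta$ is $n+1$ times the average over $\beta$. Hence every mixture over $\mathcal M$ has regret at least $\log(n+1)$, while Theorem 1 gives $\frac12\log n+O(1)$.

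### C. Two Part Codes

The small powers in (5) allow us to pass from the mixture to a two part code by random coding.

**Theorem 2.** Let $\mathcal M$ be a $(K,D)$-family with $N=|\mathcal X||\mathcal C|<\infty$. Put $B=\overline R+\log(2+N\log(n+1))$. For every $\alpha\ge1$ there is a two part code with

$$\mathrm{REG}(q_{\rm tp})\le\alpha\bigl(B+\log(1+B)+1\bigr).$$

*Proof:* Let $s=B/(B+1)$ and $L(i)=s^{-1}\log i+\log(1+B)$. Kraft's inequality holds because $\sum_ii^{-1-1/B}\le1+B$. Draw $z_1,z_2,\dots$ independently from $\pi_n$.

Fix data with $\hat p=\sup_{p\in\mathcal M}p(x^n|c^n)>0$, and put $W_i=q_{z_i}(x^n|c^n)/\hat p$. If $i\le e^BW_i^{s/\alpha}$ for some $i$, then

$$\alpha L(i)-\log W_i\le\alpha\bigl(B+1+\log(1+B)\bigr),$$

which is the claimed bound for these data. The events $\{i\le e^BW_i^{s/\alpha}\}$ are independent. By (5) with exponent $s/\alpha$, their probabilities sum to

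$$\mathrm E\lfloor e^BW_1^{s/\alpha}\rfloor\ge e^{B-\overline R}-1>N\log(n+1).$$

So the probability that none occurs is less than $(n+1)^{-N}$. The $W_i$ depend on the data only through their type, and there are at most $(n+1)^N$ types. Hence some realization works for all data. ∎

## IV. The Worst Asymptotic Constant

In this section $\mathcal X$ is finite and the data are i.i.d. We take the coordinates $z$ on the whole affine hull of the probability simplex $\Delta$, so that $\Delta=\{V=0\}$.

Let $Z\subset Y$ be the union of the following sets:

* the singular locus of $Y$;
* $Y'\cap\overline{Y'}$, for each irreducible component $Y'$ different from its complex conjugate $\overline{Y'}$;
* $Y'\cap\{p_z(x)=0\}$, for each component $Y'$ and letter $x$ such that $p_z(x)$ does not vanish identically on $Y'$.

Then $Z$ is algebraic, of dimension less than $K$. Near each point of $Y^\circ=(Y\cap\Delta)\setminus Z$, the variety has a holomorphic chart $\theta\mapsto p_\theta$ in which the real points correspond to real $\theta$. In this chart each $p_\theta(x)$ is either identically zero or positive at the real points. Hence $Y^\circ$ is a $K$ dimensional manifold with positive definite Fisher information.

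For $E\subset Y\cap\Delta$, define the Jeffreys integral $I(E)=\int_{E\cap Y^\circ}|J|^{1/2}d\theta$. Its value for $\mathcal B_K$ is

$$I_K=\frac{\pi^{(K+1)/2}}{\Gamma((K+1)/2)},$$

and $R_n(\mathcal B_K)=\frac K2\log\frac n{2\pi}+\log I_K+o(1)$ [18].

**Theorem 3.** For every closed $(K,D)$-family $\mathcal M$,

$$\limsup_{n\to\infty}\Bigl(\frac{2\pi}n\Bigr)^{K/2}S_n(\mathcal M)\le I(\mathcal M)\le D\,I_K.$$

Consequently $R_n(\mathcal M)\le R_n(\mathcal B_K)+\log D+o(1)$, and equality holds for $\mathcal B_{K,D}$.

Write $\bar S(E)=\limsup_n(2\pi/n)^{K/2}S_n(E)$. This set function is finitely subadditive. We need three lemmas.

**Lemma 3.** $I(Y^\circ)\le D\,I_K$.

**Lemma 4.** If $E\subset Y^\circ$ is compact, then $\bar S(E)\le I(E)$.

**Lemma 5.** If $E\subset Y\cap\Delta$ is compact, then $\bar S(E)\le C_K\,\mathrm{MA}(V)(E)$, where $C_K$ depends only on $K$.

*Proof of Theorem 3:* Let $E_\delta$ be the set of points of $\mathcal M$ at distance at most $\delta$ from $Z$. Let $E'_\delta$ be the set of those at distance at least $\delta$. By Lemmas 4 and 5,

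$$\bar S(\mathcal M)\le\bar S(E'_\delta)+\bar S(E_\delta)\le I(\mathcal M)+C_K\,\mathrm{MA}(V)(E_\delta).$$

As $\delta\to0$, the last measure tends to $\mathrm{MA}(V)(\mathcal M\cap Z)$, which is zero by (P1). The second inequality is Lemma 3. ∎

## V. Extension to Analytic Families

Families such as Gaussian mixtures do not span a finite dimensional space. For them a complex extension in the parameter is enough, and we obtain a two part code on an arbitrary alphabet.

Let $\mathcal M=\{p_\theta:\theta\in[-1,1]^K\}$. Let $\Gamma_\sigma=\{\cosh\xi:|\mathrm{Re}\,\xi|\le\sigma\}$, which is a filled ellipse around $[-1,1]$.

**Assumption 1.** There are $\sigma,d>0$ and a connected open set $U\supset\Gamma_\sigma^K$ such that each function $\theta\mapsto p_\theta(x|c)$ extends holomorphically to $U$, and $\int|p_z(x|c)|\,d\nu\le\cosh(d\sigma)$ for all $z\in U$ and all $c$.

**Theorem 4.** Under Assumption 1, for all $n$ and $\alpha\ge1$ there is a two part code with

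$$\mathrm{REG}(q_{\rm tp})\le\alpha K\Bigl(\log\max\bigl\{1,\ \sigma^{-1},\ d\sqrt{n/K}\bigr\}+C\Bigr),$$

where $C$ is an absolute constant.

Let $T$ have density $\frac12\operatorname{sech}(\pi t/2)$. A dyadic arc of level $j$ is one of the $2^j$ arcs $2\pi2^{-j}[k,k+1)$ of $\mathbb R/2\pi\mathbb Z$.

**Lemma 6.** For $0<\tau\le1$, there is a code length $l$ on dyadic arcs which satisfies Kraft's inequality and has the following property. For every $\beta$, the law of $\beta+\tau T$ modulo $2\pi$ is the average of the uniform law on a random dyadic arc $Q$, with $\mathrm E\,l(Q)\le\log(1/\tau)+C_0$. Here $C_0$ is an absolute constant.

*Proof of Theorem 4:* Put $\tau=\min\{1,\sigma,d^{-1}\sqrt{K/n}\}$ and $z(\phi)=(\cosh(\tau+i\phi_k))_{k\le K}$ for $\phi\in\mathbb R^K$.

*Part I (normalization):* Fix $c$ and a finite partition $\{B_i\}$ of $\mathcal X$. The functions $w_i(z)=\int_{B_i}p_z(x|c)\,d\nu$ are holomorphic by Cauchy's formula and Fubini's theorem. They sum to $1$ by analytic continuation. By Lemma 1, the function

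$$\xi\mapsto v\bigl(w(\cosh(\xi+i\phi_1),\dots,\cosh(\xi+i\phi_K))\bigr)$$

is subharmonic and periodic on the strip $0\le\mathrm{Re}\,\xi\le\sigma$. It vanishes on the left edge and is at most $d\sigma$ on the right edge. By the maximum principle it is at most $d\,\mathrm{Re}\,\xi$. Taking $\xi=\tau$ and the supremum over partitions, we get

$$\int|p_{z(\phi)}(x|c)|\,d\nu\le\cosh(d\tau)\le e^{K/2n}.\tag{7}$$

*Part II (the code):* For a product $\mathbf Q=Q_1\times\dots\times Q_K$ of dyadic arcs, let $q_{\mathbf Q}(x|c)$ be the average of $|p_{z(\phi)}(x|c)|$ over $\phi\in\mathbf Q$, normalized to a density. Put $L(\mathbf Q)=\sum_kl(Q_k)$.

Fix the data, and let $F(z)=\prod_tp_z(x_t|c_t)$. Fix $\theta=(\cos\beta_k)_{k\le K}$ with $F(\theta)>0$. Seen from $i\beta$, the harmonic measure of the strip $|\mathrm{Re}\,\xi|<\tau$ is the law of $\pm\tau+i(\beta+\tau T)$ with a fair sign. Apply this to $\log|F|$ in each coordinate. Since $\cosh$ is even,

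$$\log F(\theta)\le\mathrm E\log|F(z(\phi))|,$$

where the variables $\phi_k=\pm\beta_k+\tau T_k$ are independent and have fair signs.

By Lemma 6, we may generate $\phi$ uniformly on a random $\mathbf Q$ with $\mathrm E\,L(\mathbf Q)\le K(\log(1/\tau)+C_0)$. Given $\mathbf Q$, apply Jensen's inequality to each factor of $F$ and use (7). This gives

$$\log F(\theta)\le\mathrm E\log q_{\mathbf Q}(x^n|c^n)+K/2.$$

Therefore some $\mathbf Q$ satisfies

$$-\log q_{\mathbf Q}(x^n|c^n)+\alpha L(\mathbf Q)\le-\log F(\theta)+K/2+\alpha K(\log(1/\tau)+C_0).\qquad∎$$

**Corollary 2.** In the i.i.d. case, let $r_n$ be the regret bound of Theorem 2 or Theorem 4, with $\alpha>1$. For every $n$, every $p^*$ and $0<\lambda\le1-1/\alpha$, the induced MDL estimator satisfies

$$\mathrm E\,\bar d_\lambda(p^*\|\ddot p)\le\inf_{p\in\mathcal M}\mathrm{KL}(p^*\|p)+\frac{r_n}n.$$

This follows from (3).

## VI. Proofs of a Proposition and Lemmas

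*Proof of Lemma 1:* Put $\varphi=\sum_i|w_i|$. Consider a point where $\varphi>1$ and all $w_i\ne0$. Differentiate along a complex direction $h$ with $\sum_ih_i=0$. Then

$$\partial\bar\partial\varphi=\frac14\sum_i\frac{|h_i|^2}{|w_i|},\qquad \partial\varphi=\frac12\sum_ih_i\Bigl(\frac{\bar w_i}{|w_i|}-\frac1\varphi\Bigr).$$

Since $\sum_iw_i=1$, we have $\sum_i|w_i|\,\bigl|\bar w_i/|w_i|-1/\varphi\bigr|^2=\varphi-1/\varphi$. The Cauchy–Schwarz inequality gives $|\partial\varphi|^2\le(\varphi-1/\varphi)\,\partial\bar\partial\varphi$. Hence

$$\partial\bar\partial v=\frac{(\varphi^2-1)\,\partial\bar\partial\varphi-\varphi|\partial\varphi|^2}{(\varphi^2-1)^{3/2}}\ge0.$$

The hyperplanes $w_i=0$ are removable because $v$ is continuous. Where $\varphi=1$, the function $v$ attains its minimum, so the sub-mean value inequality is trivial. Thus $v$ is psh.

Finally, $V(z)$ is the supremum of $v\bigl((\int_{B_i}p_z(x|c)\,d\nu)_i\bigr)$ over contexts $c$ and finite partitions $\{B_i\}$. A continuous supremum of psh functions is psh. ∎

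*Proof of Proposition 1:* Write $\rho=\cosh\tau$ and $\Lambda=\Lambda(\tau)$. We construct a psh function with a logarithmic pole at $a$, and then sweep its Monge–Ampère mass onto $\{V=\tau\}$.

*Step 1 (a function with a pole):* On $\{V<\tau\}$, define

$$\psi(z)=\max_\ell\ \log\left|\frac{\rho\,(\ell(1,z)-\ell(1,a))}{\rho^2-\overline{\ell(1,a)}\,\ell(1,z)}\right|.$$

Here $\ell$ runs over the complex linear functionals with $|\ell|\le\|\cdot\|$. We have $|\ell(1,a)|\le1$ and $|\ell(1,z)|<\rho$, so each fraction is holomorphic and has modulus less than $1$. The set of $\ell$ is compact. Hence $e^\psi$ is continuous, $\psi$ is psh, and $\psi<0$. The denominator has modulus between $\rho^2-\rho$ and $\rho^2+\rho$, so

$$\psi(z)=\log|z-a|+O(1).$$

For $|\zeta'|\le|\zeta|<1$, recall that

$$\left|\frac{\zeta-\zeta'}{1-\overline{\zeta'}\zeta}\right|\ge\frac{|\zeta|-|\zeta'|}{1-|\zeta'||\zeta|},$$

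and that the right side decreases in $|\zeta'|$. Choose $\ell$ with $|\ell(1,z)|=\Phi(z)$, and take $\zeta=\ell(1,z)/\rho$ and $\zeta'=\ell(1,a)/\rho$. We obtain

$$\psi(z)\ge h(V(z)),\qquad h(t)=\log\frac{\rho(\cosh t-1)}{\rho^2-\cosh t}.$$

Note that $h(\tau)=0$ and

$$h'(\tau)=\sinh\tau\,\Bigl(\frac1{\rho-1}+\frac1{\rho^2-\rho}\Bigr)=\Lambda.$$

*Step 2 (gluing):* Fix $\Lambda'>\Lambda$. There are $t_0\in(0,\tau)$ and $\epsilon>0$ such that $h(t_0)-\epsilon>\Lambda'(t_0-\tau)$. Define

$$w=\begin{cases}\psi-\epsilon,&V\le t_0,\\ \max\{\psi-\epsilon,\ \Lambda'(V-\tau)\},&t_0<V<\tau,\\ \Lambda'(V-\tau),&V\ge\tau.\end{cases}$$

Near $\{V=t_0\}$ we have $w=\psi-\epsilon$, by the choice of $t_0$. Near $\{V=\tau\}$ we have $w=\Lambda'(V-\tau)$, because $\psi<0$. So $w$ is psh on $\mathbb C^m$ and continuous away from $a$. Put $w_2=\Lambda'\max\{V-\tau,0\}$. Then $w\le w_2$, with equality on $\{V\ge\tau\}$.

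Fix $s\in(0,1)$. For $0<r\le1$, put $b=s\max\{\log|z-a|,\log r\}-M$. Since $\Lambda'>1>s$, we can choose $M$, independent of $r$, so that $b\le w_2$ everywhere. Let $w_1=\max\{w,b\}$. This function is continuous and psh, and $w_1\le w_2$ with equality on $\{V\ge\tau\}$.

Since $s<1$, we have $w_1=b$ on a neighborhood of $a$ which does not depend on $r$. By (P3) and $u\ge0$, for small $r$,

$$\int_{V\le\tau}u\,\mathrm{MA}(w_1)\ge s^K\min_{|z-a|\le r}u(z).\tag{8}$$

*Step 3 (sweeping):* Let

$$H=\sum_{j=0}^{K-1}(dd^cw_1)^j\wedge(dd^cw_2)^{K-1-j}\wedge[Y].$$

This is a closed positive current, and $\mathrm{MA}(w_2)-\mathrm{MA}(w_1)=dd^c((w_2-w_1)H)$. The function $w_2-w_1$ is nonnegative and vanishes outside the compact set $\{V\le\tau\}$. For smooth psh $u$, it follows that

$$\int_{V\le\tau}u\,\bigl(\mathrm{MA}(w_2)-\mathrm{MA}(w_1)\bigr)=\int(w_2-w_1)\,dd^cu\wedge H\ge0.$$

By mollification, the left side is also nonnegative for continuous psh $u$.

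On $\{V\le\tau\}$, the measure $\mathrm{MA}(w_2)$ equals $\Lambda'^K\mu_\tau$. Together with (8), this gives

$$s^K\min_{|z-a|\le r}u(z)\le\Lambda'^K\int u\,d\mu_\tau.$$

Let $r\to0$, then $s\to1$, and then $\Lambda'\to\Lambda$. ∎

*Proof of Lemma 2:* Let $g(k)=k^ke^{-k}\Gamma(\frac12)/\Gamma(k+\frac12)$. This function decreases from $g(0)=1$ to $2^{-1/2}$, since $(\Gamma'/\Gamma)(k+\frac12)>\log k$. For counts $k_0,\dots,k_K$, the maximum likelihood divided by the Dirichlet$(\frac12)$ mixture equals

$$\frac{\prod_ig(k_i)}{g(n)}\,G\ge2^{-K/2}G,\qquad G=\prod_{j=0}^{n-1}\Bigl(1+\frac K{2j+1}\Bigr).$$

Summing against the mixture gives $S_n(\mathcal B_K)\ge2^{-K/2}G$. Finally,

$$\log G\ge\sum_{j=0}^{n-1}\frac K{K+2j+1}\ge\frac K2\log\Bigl(1+\frac{2n}{K+1}\Bigr)\ge\frac K2\log\Bigl(1+\frac nK\Bigr).\qquad∎$$

*Proof of Lemma 3:* The argument is related to the computation of equilibrium measures of real convex bodies in [4]. Let $\chi$ equal $\cosh$ on $[0,\tau]$, and continue it affinely with slope $\sinh\tau$. Then $\chi(V)/\sinh\tau$ is psh and satisfies the hypothesis of (P2). Since $\chi(V)=\Phi$ on $\{V<\tau\}$,

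$$\mathrm{MA}(\Phi)(\{V<\tau\})\le D\sinh^K\tau.\tag{9}$$

In a chart of $Y^\circ$, the function $\Phi$ is real analytic. Summing (4) over $x$ gives

$$\Phi(\theta+iy)=1+\tfrac12y^TJ(\theta)y+O(|y|^4).\tag{10}$$

By (P1), the density of $\mathrm{MA}(\Phi)$ is $K!(2\pi)^{-K}|J(\theta)|+O(|y|)$. For fixed $\theta$, the set of small $y$ with $V<\tau$ has volume $(1+o(1))\kappa_K\tau^K|J(\theta)|^{-1/2}$ as $\tau\to0$. Here $\kappa_K$ is the volume of the unit ball in $\mathbb R^K$.

Integrate over finitely many disjoint compact subsets $E_j$ of real charts, divide (9) by $\tau^K$, and let $\tau\to0$. We get

$$K!\,\kappa_K(2\pi)^{-K}\sum_jI(E_j)\le D.$$

Such sums approach $I(Y^\circ)$. By the duplication formula, $(2\pi)^K/(K!\kappa_K)=I_K$. ∎

*Proof of Lemma 4:* Fix $\epsilon\in(0,1)$. Split $E$ into finitely many small compact pieces whose overlaps have volume zero. By subadditivity and a linear change of chart, we may assume that $E$ lies in one chart and that the eigenvalues of $J$ on $E$ are in $(1-\epsilon,1+\epsilon)$.

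Let $F(z)=p_z(x^n)$, where $z=\theta+iy$ is now the coordinate of the chart. For $a\in E$, apply the sub-mean value inequality to the holomorphic function $F(z)e^{n(z-a)^T(z-a)/2}$, with the radial weight $e^{-n|z-a|^2/2}$ on a ball of small fixed radius $r$. This gives

$$(1-o(1))\Bigl(\frac{2\pi}n\Bigr)^KF(a)\le\int_{|z-a|<r}|F(z)|\,e^{-n|y|^2}d\theta\,dy,$$

where $o(1)$ depends only on $n$, $K$ and $r$.

Enlarge the domain to $\{\theta\in E_r,\ |y|<r\}$, where $E_r$ is the $r$-neighborhood of $E$. Then take the supremum over $a$ and sum over $x^n$. By (10),

$$\sum_{x^n}|F(z)|=\Phi(z)^n\le e^{n(1+\epsilon)|y|^2/2}$$

on this domain if $r$ is small. Integration in $y$ yields $\bar S(E)\le(1-\epsilon)^{-K/2}\mathrm{vol}(E_r)$. Letting $r\to0$, we get $\bar S(E)\le(1-\epsilon)^{-K}I(E)$. Since $\epsilon$ is arbitrary, the lemma follows. ∎

*Proof of Lemma 5:* Fix $\gamma>0$. For $a\in E$, apply Proposition 1 with $\tau=\tau_n$ to

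$$u(z)=\bigl|p_z(x^n)\,e^{-\gamma(z-a)^T(z-a)}\bigr|.$$

The modulus of the exponential factor is at most

$$g_\gamma(z)=\exp\bigl(\gamma|\mathrm{Im}\,z|^2-\gamma\,\mathrm{dist}(\mathrm{Re}\,z,E)^2\bigr).$$

Take the supremum over $a$ and sum over $x^n$. With the estimates in the proof of Theorem 1,

$$S_n(E)\le e^{2K}(1+n/K)^{K/2}\int g_\gamma\,d\mu_{\tau_n}.$$

As $n\to\infty$, the function $\max\{V,\tau_n\}$ converges uniformly to $V$. By (P1), the upper limit of the integral is at most $\int_{V\le\eta}g_\gamma\,\mathrm{MA}(V)$ for every $\eta>0$. Hence it is at most $\int_\Delta g_\gamma\,\mathrm{MA}(V)$. The points of $\Delta$ are real, so this last integral tends to $\mathrm{MA}(V)(E)$ as $\gamma\to\infty$. ∎

*Proof of Lemma 6:* Let $j_0$ be the least integer with $2\pi2^{-j_0}\le\tau$. For an arc of level $j\ge j_0$, put $l=(2j-j_0+1)\log2$. Kraft's inequality holds with equality.

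Since $T$ is symmetric and unimodal, we can write $T=T_1T_2$. Here $T_1>0$, and $T_2$ is uniform on $[-1,1]$ and independent of $T_1$. Note that $\log T_1=\log|T|-\log|T_2|$ is integrable.

Given $T_1$, the point $\phi=\beta+\tau T$ is uniform on an interval. Its distance from the ends of that interval is $\delta=\tau T_1(1-|T_2|)$. Let $Q$ be the largest dyadic interval of level $j\ge j_0$ which contains $\phi$ and lies in that interval. Given $T_1$ and $Q$, the point $\phi$ is uniform on $Q$.

If $j>j_0$, the parent of $Q$ does not lie in the interval, so $2|Q|\ge\delta$. Thus $2^{j-j_0}\le\max\{1,2\tau/\delta\}$. It follows that $\mathrm E(j-j_0)$ is bounded by an absolute constant. Since $2^{j_0}<4\pi/\tau$, the lemma follows. ∎

## VII. Application to Mixture Families and Hidden Variable Models

The degree of a model is easy to bound from a parametrization.

**Corollary 3.** Let $p_\theta(x|c)=P(\theta;x,c)/P_0(\theta)$, where $P(\cdot\,;x,c)$ and $P_0$ are polynomials of degree at most $d$. Let $\theta$ range over a subset of $\mathbb R^k$ with nonempty interior. Let $K\ge1$ be the generic rank of the derivative of $\theta\mapsto p_\theta$. Then, for all $n$,

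$$R_n(\mathcal M)\le\frac K2\log\Bigl(1+\frac nK\Bigr)+K\log d+2K.$$

*Proof:* The family spans a finite dimensional space. The Zariski closure $Y$ of the image of the parametrization is irreducible and has dimension $K$. The restriction of the parametrization to a generic $K$ dimensional affine subspace of $\mathbb C^k$ still has dense image in $Y$. So the points of a generic linear section of $Y$ of codimension $K$ come from distinct isolated solutions of $K$ equations of degree at most $d$. Bézout's theorem gives $D\le d^K$. ∎

The number $k$ of parameters does not appear in the bound, so redundant parameters cost nothing.

For example, consider the probability tables of size $N_1\times N_2$ and rank at most $r\le\min\{N_1,N_2\}$. Each is a product of two matrices divided by the sum of its entries. Hence $d=2$ and $K=r(N_1+N_2-r)-1$. For all sizes and all $n$, the regret is at most

$$\frac K2\log\Bigl(1+\frac nK\Bigr)+2.7K.$$

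This family contains the latent class model with $r$ classes, which is singular. Encoding its hidden class would put the larger number $r(N_1+N_2-1)-1$ in place of $K$.

Next consider the mixture family $\sum_{i=0}^K\theta_ih_i$ of [11], with fixed densities $h_i$. Here $D=1$, and Theorem 1 covers all real weights for which the sum is a density. For nonnegative weights, [5] already gives a mixture code with a smaller constant.

For a two part code on the whole simplex, write the weights by stick breaking with fractions $(1+z_k)/2$. On $\Gamma_\sigma$ we have $|1+z|+|1-z|\le2\cosh\sigma$. Hence $\int|p_z|\,d\nu\le(\cosh\sigma)^K$ on $\Gamma_\sigma^K$, and Assumption 1 holds with $\sigma=K^{-1/2}$ and $d=2\sqrt K$. For every $n\ge K$, Theorem 4 gives regret $\alpha(\frac K2\log n+O(K))$. The implied constant is absolute, and no condition is placed on the components or on the smallest weight.

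Finally, consider mixtures of $r$ normal densities on $\mathbb R$. Let the weights be arbitrary, and let the means and variances range over compact intervals of $\mathbb R$ and $(0,\infty)$, respectively. For complex means and variances near these intervals, the $L^1$ norm of the normal density stays bounded. So Assumption 1 holds with $K=3r-1$. Theorem 4 gives regret $\alpha\frac K2\log n+O(1)$ for all strings, although $J$ is singular where a weight vanishes or two components coincide.

## VIII. Concluding Remarks

We have shown that the dimension and the degree of a family bound its minimax regret at every sample size, optimally up to $O(K)$. For i.i.d. families on finite alphabets we have found the worst asymptotic constant exactly. Complex points of the model supply the enlargement that non-exponential families need, without conditions on the Fisher information.

Some questions remain. The bound (2) is a worst case over families, and a particular family may have much smaller regret. We do not know whether $R_n(\mathcal M)\le R_n(\mathcal B_K)+\log D$ holds exactly for every $n$. Theorem 2 needs a finite alphabet and loses a term of order $\log N+\log B$, which Theorem 4 suggests may be unnecessary. We have not addressed the efficient computation of the prior $\pi_n$.
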